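# Necessary and sufficient conditions for weighted Sobolev embeddings into sums of Lebesgue spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badiale, Guida and Rolando gave sufficient conditions for the radial energy space of $-\Delta_pu+V(|x|)|u|^{p-2}u$ to embed compactly into $L^{q_1}_K+L^{q_2}_K$. We give explicit necessary and sufficient conditions for continuity and for compactness, for arbitrary measurable potentials and all $0<q_1\le q_2<\infty$. We extend the result to general integrands and, in terms of capacities, to the nonradial case. As applications we obtain the optimal form of the known power-type theorems and a necessary and sufficient condition for solvability of the sub-$p$-linear equation.

## 1. Introduction

Let $1<p<N$, $p'=p/(p-1)$ and $0<q_1\le q_2<\infty$. Let $V:(0,\infty)\to[0,\infty]$ and $K:(0,\infty)\to[0,\infty)$ be measurable, with $V$ integrable on some interval. Let $W$ be the space of $u\in D^{1,p}(\mathbb R^N)$ with
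$$\|u\|^p=\int_{\mathbb R^N}\big(|\nabla u|^p+V(|x|)|u|^p\big)\,dx<\infty ,$$
and let $W_r$ be its radial subspace. Put $d\mu=K(|x|)\,dx$, $L^q_K=L^q(\mu)$ and
$$Y=L^{q_1}_K+L^{q_2}_K,\qquad \|u\|_Y=\inf_{u=u_1+u_2}\max_i\|u_i\|_{L^{q_i}_K},\qquad \Phi(t)=\min\{t^{q_1},t^{q_2}\}.$$
"Embedding" refers to the natural map, which need not be injective if $K$ vanishes. In integrals against $dx$ or $d\mu$, a set $E$ of radii stands for $\{x:|x|\in E\}$. We write $a\approx b$ for a two-sided estimate with positive constants.

### 1.1. Previous results

Define
$$\mathcal S_0(q,R)=\sup_{u\in W_r,\ \|u\|=1}\int_{|x|<R}|u|^q\,d\mu,\qquad \mathcal S_\infty(q,R)=\sup_{u\in W_r,\ \|u\|=1}\int_{|x|>R}|u|^q\,d\mu .$$
Suppose $q_1>1$ and $0<K\in L^s_{\rm loc}(0,\infty)$ for some $s>1$. Badiale, Guida and Rolando [3, Theorem 2.1] prove that $W_r\to Y$ is continuous if $\mathcal S_0(q_1,\cdot)$ and $\mathcal S_\infty(q_2,\cdot)$ are finite somewhere. It is compact if they tend to zero at $0$ and at $\infty$ respectively. They prove the converses when $\mu(B_1)<\infty$. The sufficient conditions also hold with $q_1,q_2$ interchanged.

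The quantities $\mathcal S_0,\mathcal S_\infty$ are themselves embedding constants. The explicit results [3, Theorems 2.2, 2.3, 2.5, 2.7] are sufficient conditions, under hypotheses of the form $K\le Cr^\alpha V^\beta$ and $V\ge cr^{-\gamma}$. They extend [2, 12, 13]. The later papers [4] add a weight in the gradient term and again give sufficient conditions.

Necessary and sufficient conditions are known in the following situations.

* For a single exponent and locally integrable weights, the radial problem is a one-dimensional three-weight inequality. Criteria are due to Oinarov [9] and Prokhorov–Stepanov [10], following the localization method of Otelbaev [8].
* Criteria in terms of capacities of arbitrary sets are due to Maz'ya when $\Phi(t^{1/p})$ is equivalent to a convex function, which here means $q_1\ge p$. For $q_1=q_2<p$ they are due to Maz'ya and Netrusov. See [7, §2.3 and §11.6].

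### 1.2. The main theorem

Define the Otelbaev-type length $d$ and the height $w$ by
$$d(r)=\sup\Big\{h\in[0,r/4]:\ h^{p-1}\int_{r-h}^{r+h}V(t)\,dt\le1\Big\},\qquad w(r)=r^{-(N-1)/p}\,d(r)^{1/p'} .$$
Partition each component of the open set $\Omega=\{d>0\}$ into consecutive intervals, called *cells*, on each of which $\int dr/d(r)=1/4$. Section 2 shows that this is possible. Enumerate all cells as $I_j=[r_j,r_j')$, $j\ge1$, and put
$$w_j=w(r_j),\qquad m_j=\mu(I_j).$$

**Theorem A.** *If $W_r\subset Y$, then every $m_j$ is finite. When every $m_j$ is finite, the following hold.*

**(I)** *Let $p\le q_1$. The embedding $W_r\to Y$ is continuous if and only if the sequence $m_j\min\{w_j^{q_1},w_j^{q_2}\}$ is bounded. It is compact if and only if this sequence tends to $0$.*

**(II)** *Let $q_2<p$. Continuity and compactness are both equivalent to*
$$\sum_j\min\Big\{(m_jw_j^{q_1})^{\frac p{p-q_1}},\ (m_jw_j^{q_2})^{\frac p{p-q_2}}\Big\}<\infty. \tag{1}$$

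**(III)** *Let $q_1<p\le q_2$. The embedding is continuous if and only if*
$$\sum_{j:\ m_j\min\{w_j^p,\,w_j^{q_2}\}>\lambda}(m_jw_j^{q_1})^{\frac p{p-q_1}}<\infty$$
*for some $\lambda>0$. It is compact if and only if this holds for every $\lambda>0$.*

### 1.3. Further results

The next theorem is the exact form of [3, Theorem 2.1]. Let $Q=\{q_1,p,q_2\}$ if $q_1<p<q_2$, and $Q=\{q_1,q_2\}$ otherwise.

**Theorem B.** *The embedding $W_r\to Y$ is continuous (compact) if and only if there is a measurable partition $(E_q)_{q\in Q}$ of $(0,\infty)$ such that each restriction map $W_r\to L^q(E_q,\mu)$ is continuous (compact).*

Section 5 shows that a ball and its complement do not suffice, and that the third exponent $p$ cannot be omitted.

Both theorems come from a result on general integrands. It also covers Orlicz and variable exponent targets.

**Theorem C.** *Let $G:(0,\infty)\times[0,\infty)\to[0,\infty)$ be measurable in $r$, and continuous and nondecreasing in $t$. Assume $G(r,0)=0$ and $G(r,2t)\le\Delta\, G(r,t)$ for a constant $\Delta\ge1$. Put $\mathcal G(u)=\int G(|x|,|u|)\,dx$ and*
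$$D(\lambda)=\sum_j\ \sup_{0\le s\le1}\Big(\int_{I_j}G(|x|,sw_j)\,dx-\lambda s^p\Big).$$
*Then*
$$\sup_{u\in W_r,\ \|u\|\le1}\mathcal G(u)\ \approx\ \inf_{\lambda>0}\big(\lambda+D(\lambda)\big),$$
*with constants depending only on $N,p,\Delta$. Moreover, $\mathcal G(u_n)\to0$ for every weakly null sequence in $W_r$ if and only if $D(\lambda)<\infty$ for every $\lambda>0$.*

Radial symmetry can be removed at the price of using capacities.

**Theorem D.** *Let $V:\mathbb R^N\to[0,\infty]$ and $K:\mathbb R^N\to[0,\infty)$ be arbitrary measurable functions, and define $W,\mu,Y$ as before. For measurable $E\subset\mathbb R^N$ let $\operatorname{cap}E=\inf\{\|u\|^p:u\in W,\ u\ge1\text{ a.e. on }E\}$. Put*
$$\mathcal D(\lambda)=\sum_{k\in\mathbb Z}\ \sup_{\operatorname{cap}E\le2^{-kp}}\Big(\Phi(2^k)\mu(E)-\lambda2^{kp}\operatorname{cap}E\Big).$$
*Then $W\to Y$ is continuous if and only if $\mathcal D(\lambda)<\infty$ for some $\lambda>0$. It is compact if and only if $\mathcal D(\lambda)<\infty$ for every $\lambda>0$ and, with $Z_n=\{|x|>n\}\cup\{K>n\}$,*
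$$\lim_{n\to\infty}\ \sup_{\operatorname{cap}E\le c}\mu(E\cap Z_n)=0\quad\text{for every }c>0. \tag{2}$$

Theorem E (Section 7) determines the exact range of exponents under the power-type hypotheses of [3]. Theorem F (Section 8) treats the equation.

For $q_1=q_2$, Theorem A is a form of the known one-dimensional criteria. Theorem D overlaps with the capacitary criteria in the ranges listed in Section 1.1. To my knowledge, the following are new: Theorem A for $q_1<q_2$, Theorems B and C, and Theorem D for $q_1<\min\{p,q_2\}$.

## 2. Preliminaries

We have
$$\theta^{q_2}\Phi(t)\le\Phi(\theta t)\le\theta^{q_1}\Phi(t)\quad(0<\theta\le1),\qquad \Phi(t)\le t^q\quad(q_1\le q\le q_2). \tag{3}$$
Let $\rho(u)=\int\Phi(|u|)\,d\mu$. Splitting $u$ according to whether $|u|>1$, and using $\Phi(|u_1+u_2|)\le2^{q_2}(|u_1|^{q_1}+|u_2|^{q_2})$, gives
$$\|u\|_Y\le\max_i\rho(u)^{1/q_i},\qquad \rho(u)\le2^{q_2}\big(\|u\|_Y^{q_1}+\|u\|_Y^{q_2}\big).$$
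So the embedding is continuous exactly when $\rho$ is bounded on the unit ball.

The spaces $W$ and $W_r$ are uniformly convex. By Rellich's theorem, weakly null sequences have subsequences tending to zero a.e. Hence a continuous embedding is compact exactly when $\rho(u_n)\to0$ for all weakly null sequences.

For finitely many nonnegative $u_i\in W$, the gradient of $\max_iu_i$ agrees at almost every point with one of the $\nabla u_i$. Thus
$$\|\max_iu_i\|^p\le\sum_i\|u_i\|^p. \tag{4}$$

Elements of $W_r$ are locally absolutely continuous functions of $r>0$, and point evaluations are continuous. A bounded sequence in $W_r$ is therefore weakly null if and only if it tends to zero pointwise.

**The cells.** By monotone convergence,
$$d(r)^{p-1}\int_{r-d(r)}^{r+d(r)}V\,dt\le1. \tag{5}$$
If $h=d(r)-|t-r|>0$, then $h\le t/4$ and $(t-h,t+h)\subset(r-d(r),r+d(r))$. So $d(t)\ge h$, and $d$ is 1-Lipschitz.

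The set $\Omega$ consists of the points near which $V$ is integrable. By continuity, every $u\in W_r$ vanishes outside $\Omega$.

On a component of $\Omega$, $d(r)$ is at most $r/4$ and at most the distance from $r$ to each endpoint. So $\int dr/d$ diverges at both ends of the component, and the cells exist.

Write $d_j=d(r_j)$. Since $|(\log d)'|\le1/d$,
$$e^{-1/4}d_j\le d\le e^{1/4}d_j\ \text{ on }I_j,\qquad d_j/6\le|I_j|\le d_j/3. \tag{6}$$
In particular, $r\approx r_j$ and $w\approx w_j$ on $I_j$.

## 3. Two lemmas

The first lemma reduces $W_r$ to $\ell^p$. It is in the spirit of [8, 9] and of the work on associate spaces surveyed in [11]. We give a direct proof that needs no local integrability of $V$.

**Lemma 1.** *There is $C=C(N,p)$ with the following properties.*

(a) *For $u\in W_r$, the numbers $s_j(u)=w_j^{-1}\sup_{I_j}|u|$ satisfy $\sum_js_j(u)^p\le C\|u\|^p$.*

(b) *The functions $\tau_j(r)=3w_j(1-2|r-r_j|/d_j)_+$ satisfy $\tau_j\ge w_j$ on $I_j$ and $\|\tau_j\|\le C$. Each $r$ lies in the support of only finitely many $\tau_j$.*

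*Proof.* (b) The lower bound follows from (6). By (5),
$$\|\tau_j\|^p\le Cw_j^pr_j^{N-1}d_j^{1-p}=C.$$
If $|r-r_j|\le d_j/2$, then $d\ge d_j/2$ between $r$ and $r_j$. So these points lie in the same component of $\Omega$, and $|\int_{r_j}^rdt/d|\le1$. For a given $r$, at most nine indices have this property.

(a) *Step 1: a local estimate.* Put $U=V+r^{-p}$. By Hardy's inequality,
$$\int_{\mathbb R^N}(|\nabla u|^p+U|u|^p)\,dx\le C\|u\|^p. \tag{7}$$
For $r\in\Omega$ let $J(r)=(r-2d(r),r+2d(r))\subset(r/2,3r/2)$. We claim that $\int_{J(r)}U\,dt\ge c\,d(r)^{1-p}$. If $2d(r)\le r/4$, this follows from the maximality of $d(r)$. Otherwise $d(r)>r/8$, and the term $t^{-p}$ gives the claim.

Consequently
$$\inf_{J(r)}|u|^p\le Cd(r)^{p-1}\int_{J(r)}U|u|^p\,dt.$$
The oscillation of $u$ on $J(r)$ is at most $(4d(r))^{1/p'}\|u'\|_{L^p(J(r))}$. Hence
$$|u(r)|^p\,r^{N-1}d(r)^{1-p}\le C\int_{J(r)}(|\nabla u|^p+U|u|^p)\,dx. \tag{8}$$

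*Step 2: a Hardy inequality.* We prove
$$\int_\Omega|u|^pd^{-p}r^{N-1}\,dr\le C\|u\|^p. \tag{9}$$
Let $H_1\subset\Omega$ be compact. Given a nonempty compact set $H_i$, choose $t_i$ minimizing $d$ on $H_i$, and set
$$P_i=\{r\in H_i:\ |r-t_i|<2d(r)+2d(t_i)\},\qquad H_{i+1}=H_i\setminus P_i .$$
The set $H_{i+1}$ is compact. The intervals $J(t_i)$ are disjoint, lie in a bounded set, and have length at least $4\min_{H_1}d$. So the process stops, and the $P_i$ partition $H_1$.

For $r\in P_i$ we have $d(r)\ge\max\{d(t_i),|r-t_i|/4\}$ and $1/3<r/t_i<3$. Since $p>1$, the first inequality gives
$$\int_{P_i}d(r)^{-p}\,dr\le Cd(t_i)^{1-p}.$$
Let $\varphi(t)=t^{(N-1)/p}|u'(t)|$, extended by zero to $\mathbb R$. Let $M$ be the Hardy–Littlewood maximal operator on $\mathbb R$. For $r\in P_i$,
$$r^{(N-1)/p}|u(r)-u(t_i)|\le C\int_{|t-r|\le4d(r)}\varphi\,dt\le Cd(r)M\varphi(r).$$
Therefore
$$\int_{H_1}|u|^pd^{-p}r^{N-1}dr\le C\sum_i|u(t_i)|^pt_i^{N-1}d(t_i)^{1-p}+C\int_{\mathbb R}(M\varphi)^p\,dr .$$
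The sum is at most $C\|u\|^p$ by (8), the disjointness of the $J(t_i)$, and (7). The last integral is at most $C\|u\|^p$ by the maximal theorem. Exhausting $\Omega$ by compact sets proves (9).

*Step 3: summation.* We have
$$\sup_{I_j}|u|^p\le C\Big(|I_j|^{-1}\int_{I_j}|u|^p\,dr+|I_j|^{p-1}\int_{I_j}|u'|^p\,dr\Big).$$
Multiplying by $w_j^{-p}=r_j^{N-1}d_j^{1-p}$ and using (6) gives
$$s_j(u)^p\le C\int_{I_j}\big(|u|^pd^{-p}+|u'|^p\big)r^{N-1}\,dr .$$
Sum over $j$ and apply (9). ∎

The second lemma is an approximate Lagrange duality that needs no convexity. The grouping argument is classical in the theory of superposition operators on $\ell^p$; compare [6].

**Lemma 2.** *Let $g_j:[0,1]\to[0,\infty]$, $j\ge1$, be nondecreasing with $g_j(0)=0$. For $n\ge0$ and $\lambda>0$ put*
$$T_n=\sup\Big\{\sum_{j>n}g_j(s_j):\ s_j\ge0,\ \sum_js_j^p\le1\Big\},\qquad D_n(\lambda)=\sum_{j>n}\ \sup_{0\le s\le1}\big(g_j(s)-\lambda s^p\big).$$
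*Then $T_0\le\inf_\lambda(\lambda+D_0(\lambda))\le3T_0$. Moreover, $D_0(\lambda)<\infty$ for every $\lambda>0$ if and only if $T_0<\infty$ and $T_n\to0$.*

*Proof.* Clearly $T_n\le\lambda+D_n(\lambda)$.

Conversely, take finitely many $s_j\in[0,1]$ with $j>n$. Define the weight of a group of indices as the sum of its $s_j^p$. Start with singletons, and merge two groups whenever both have weight at most $1/2$. At the end every group has weight at most $1$, and at most one has weight at most $1/2$. There are thus at most $1+2\sum s_j^p$ groups, so
$$\sum g_j(s_j)\le T_n\Big(1+2\sum s_j^p\Big).$$
It follows that $D_n(\lambda)\le T_n$ whenever $\lambda\ge2T_n$. This proves the first assertion.

If $D_0(\lambda)<\infty$, then $D_n(\lambda)\to0$, so $\limsup T_n\le\lambda$. If $T_0<\infty$ and $T_n\to0$, then for any $\lambda>0$ and large $n$ we have $D_0(\lambda)\le nT_0+T_n<\infty$. ∎

## 4. Proofs of Theorems A, B and C

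### Proof of Theorem C

Apply Lemma 2 with $g_j(s)=\int_{I_j}G(|x|,sw_j)\,dx$, so that $D=D_0$. Since $u$ vanishes outside $\Omega$,
$$\mathcal G(u)\le\sum_jg_j(s_j(u)). \tag{10}$$
By Lemma 1(a), there is $c_0=c_0(N,p)>0$ such that $\sum s_j(u)^p\le1$ whenever $\|u\|\le c_0$. For such $u$ we get $\mathcal G(u)\le T_0$.

Conversely, let $(s_j)$ be nonnegative and finitely supported, with $\sum s_j^p\le1$. By Lemma 1(b) and (4),
$$v=\max_js_j\tau_j\quad\text{satisfies}\quad\|v\|\le C,\qquad\mathcal G(v)\ge\sum_jg_j(s_j). \tag{11}$$
The doubling condition now gives $\sup_{\|u\|\le1}\mathcal G(u)\approx T_0$. The first assertion follows from Lemma 2.

Suppose $D(\lambda)<\infty$ for all $\lambda$, so that $T_0<\infty$ and $T_n\to0$. Let $u_i\rightharpoonup0$. By doubling we may assume $\|u_i\|\le c_0$. The cells with $j>n$ contribute at most $T_n$ to $\mathcal G(u_i)$. On each remaining cell, $|u_i|\le w_j$, $u_i\to0$ pointwise, and $g_j(1)<\infty$. Dominated convergence gives $\limsup_i\mathcal G(u_i)\le T_n$. Hence $\mathcal G(u_i)\to0$.

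Now suppose that $\mathcal G$ tends to zero along weakly null sequences. Then $T_0<\infty$. Otherwise there would be $u_n$ in the unit ball with $\mathcal G(u_n)\ge\Delta^n$, and then $\mathcal G(2^{-n}u_n)\ge1$.

By (11), there is a bounded sequence $v_n$, built from the $\tau_j$ with $j>n$, such that $\mathcal G(v_n)\ge T_n/2$. By Lemma 1(b), $v_n\to0$ pointwise, so $v_n\rightharpoonup0$. Thus $T_n\to0$, and Lemma 2 completes the proof. ∎

### Proof of Theorems A and B

Since $\rho(\tau_j)\ge m_j\Phi(w_j)$, the inclusion $W_r\subset Y$ forces $m_j<\infty$. By (3), a partition as in Theorem B gives
$$\rho(u)\le\sum_{q\in Q}\int_{E_q}|u|^q\,d\mu,$$
so it implies continuity (compactness) of the embedding.

We may therefore assume that all $m_j$ are finite. It remains to show that the embedding implies the condition of Theorem A, and that this condition produces a partition.

Define $a_j$ and $b_j$ as follows.

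| Case | $a_j$ | $b_j$ |
|---|---|---|
| (I) | $1$ | $m_j\min\{w_j^{q_1},w_j^{q_2}\}$ |
| (II) | $\min_{i=1,2}(m_jw_j^{q_i})^{p/(p-q_i)}$ | $\infty$ |
| (III) | $(m_jw_j^{q_1})^{p/(p-q_1)}$ | $m_j\min\{w_j^p,w_j^{q_2}\}$ |

In each case, the condition of Theorem A says that $\Sigma(\lambda)=\sum_{b_j>\lambda}a_j$ is finite for some (every) $\lambda>0$.

*Step 1: the embedding implies the condition.* Apply Theorem C with $G(r,t)=K(r)\Phi(t)$. It gives $\sum_jh_j<\infty$ for some (every) $\lambda$, where
$$h_j=\sup_{0\le s\le1}\big(m_j\Phi(sw_j)-\lambda s^p\big).$$
It suffices to find $c_\lambda>0$ such that
$$h_j\ge c_\lambda\min\{1,a_j\}\quad\text{whenever }b_j>2\lambda. \tag{12}$$
Indeed, each $a_j$ is finite, so (12) yields $\Sigma(2\lambda)<\infty$.

In case (I), and in case (III) when $w_j\le1$, we have $b_j=m_j\Phi(w_j)$. The choice $s=1$ gives $h_j\ge\lambda$.

In case (III) with $w_j>1$, we have $m_jw_j^p>2\lambda$. Define $s$ by
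$$s^{p-q_1}=\min\{1,\ m_jw_j^{q_1}/(2\lambda)\}.$$
Then $(sw_j)^{p-q_1}=\min\{w_j^{p-q_1},m_jw_j^p/(2\lambda)\}>1$. Hence $m_j\Phi(sw_j)=m_jw_j^{q_1}s^{q_1}\ge2\lambda s^p$, and
$$h_j\ge\lambda s^p=\lambda\min\{1,(2\lambda)^{-p/(p-q_1)}a_j\}.$$

In case (II), put $y=\min\{1,a_j\}^{1/p}$. Then $y^{p-q_i}\le m_jw_j^{q_i}$ for $i=1,2$, so $m_j\Phi(yw_j)\ge y^p$. Taking $s=\theta y$ with $0<\theta\le1$, (3) gives
$$h_j\ge(\theta^{q_2}-\lambda\theta^p)y^p.$$
Since $q_2<p$, the coefficient is positive for small $\theta=\theta(\lambda)$. This proves (12).

*Step 2: the condition produces a partition.* We first choose an index set $\Lambda$ such that $\sum_{j\in\Lambda}a_j<\infty$ and $(b_j)_{j\notin\Lambda}$ is bounded (tends to zero).

In case (I) take $\Lambda=\emptyset$. In case (II) take all indices. In case (III), for continuity, take $\Lambda=\{j:b_j>\lambda\}$, where $\Sigma(\lambda)<\infty$. In case (III), for compactness, choose $n_k$ such that
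$$\sum_{j>n_k,\ b_j>1/k}a_j\le2^{-k},$$
and take $\Lambda=\bigcup_{k\ge1}\{j>n_k:b_j>1/k\}$.

For $j\in\Lambda$ there is $q(j)\in Q$ with $q(j)<p$ and $a_j=(m_jw_j^{q(j)})^{p/(p-q(j))}$. For $j\notin\Lambda$ there is $q(j)\in Q$ with $q(j)\ge p$ and $b_j=m_jw_j^{q(j)}$. Let $E_q$ be the union of the cells with $q(j)=q$, and add $(0,\infty)\setminus\Omega$ to any one of these sets.

Let $\Gamma\subset\{j:q(j)=q\}$. We use Lemma 1(a), together with Hölder's inequality if $q<p$ and the inclusion $\ell^p\subset\ell^q$ if $q\ge p$. This gives
$$\sum_{j\in\Gamma}\int_{I_j}|u|^qd\mu\le\sum_{j\in\Gamma}m_jw_j^qs_j(u)^q\le C\|u\|^q\cdot\begin{cases}\big(\sum_{j\in\Gamma}a_j\big)^{1-q/p},&q<p,\\[2pt] \sup_{j\in\Gamma}b_j,&q\ge p.\end{cases}$$
So each restriction map is continuous. In the compact case, the same estimate makes the contribution of the cells with $j>n$ uniformly small on bounded sets. On the finitely many other cells, a weakly null sequence tends to zero in $L^q(\mu)$ by dominated convergence. ∎

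**Remark (weighted gradients).** Suppose the gradient term has a weight $A(|x|)>0$, and put $\sigma=(Ar^{N-1})^{1-p'}$. Assume $\int_r^\infty\sigma<\infty$ for all $r>0$ and $\int_0^\infty\sigma=\infty$. This includes the weights in [4]. Define $\tilde r$ by
$$\int_r^\infty\sigma\,dt=\int_{\tilde r}^\infty t^{(N-1)(1-p')}\,dt .$$
This substitution transforms $\int A|u_r|^pr^{N-1}dr$ into $\int|u_{\tilde r}|^p\tilde r^{N-1}d\tilde r$, and multiplies $V$ and $K$ by a Jacobian. Since our potentials are arbitrary, Theorems A–C apply to the corresponding space of radial finite-energy functions vanishing at infinity.

## 5. Two examples

**Example 1.** *For any $q_1<q_2$ there are potentials $V\ge0$ and $K>0$, locally bounded on $(0,\infty)$, such that $W_r\to Y$ is compact but $\mathcal S_0(q,R)=\infty$ for all $q,R>0$.* Thus the hypotheses of [3, Theorem 2.1] fail for every choice of exponents.

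Let $V=L_n$ on $[8^{-n},2\cdot8^{-n}]$ for $n\ge1$, and $V=0$ elsewhere. Then $d(4\cdot8^{-n})=8^{-n}$, so $w(4\cdot8^{-n})\to\infty$. Also $d(\frac32\cdot8^{-n})\le(2L_n)^{-1/p}$, so we can choose $L_n$ such that $w(\frac32\cdot8^{-n})\to0$.

There are therefore distinct cells with indices $j(n)$ and $k(n)$, tending to the origin, such that $w_{j(n)}\ge2^{n^2}$ and $w_{k(n)}\le2^{-n^2}$. Let $K$ be a positive constant on each cell. Choose the constants so that $m_j\Phi(w_j)=2^{-n}$ for $j\in\{j(n),k(n)\}$, and $m_j\Phi(w_j)=2^{-j}$ for all other $j$.

Then $D(\lambda)\le\sum_jm_j\Phi(w_j)<\infty$ for every $\lambda$, so the embedding is compact. On the other hand,
$$m_{j(n)}w_{j(n)}^q\ge2^{(q-q_1)n^2-n}\quad(q>q_1),\qquad m_{k(n)}w_{k(n)}^q\ge2^{(q_2-q)n^2-n}\quad(q<q_2).$$
Every $q$ satisfies $q>q_1$ or $q<q_2$. Testing with the $\tau_j$ gives $\mathcal S_0(q,R)=\infty$.

**Example 2.** *The exponent $p$ cannot be removed from $Q$ in Theorem B.*

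Let $q_1<p<q_2$ and $V=K=r^{-N}$. Then $W_r\to L^p_K\to Y$ is continuous. Near the origin $d\approx r^{N/p}$, so
$$m_j\approx w_j^{-p}\approx r_j^{N/p-1}.$$
In particular, $w_j\to\infty$ as $r_j\to0$.

Suppose that $W_r\to L^{q_1}(E,\mu)$ and $W_r\to L^{q_2}(E^c,\mu)$ are continuous for some set $E$ of radii. Testing the second map with $\tau_j$ gives $\mu(I_j\setminus E)\le Cw_j^{-q_2}=o(m_j)$ as $r_j\to0$. Hence, for small $r_j$,
$$\big(\mu(I_j\cap E)\,w_j^{q_1}\big)^{p/(p-q_1)}\approx m_j .$$
The sum of these terms diverges, because $K(|x|)$ is not integrable near the origin. This contradicts Theorem A(II) for the weight $K1_E$ and the single exponent $q_1$.

## 6. Proof of Theorem D

Apply Lemma 2, with $\mathbb Z$ enumerated as $0,1,-1,2,-2,\dots$, to
$$g_k(s)=\Phi(2^k)\sup\{\mu(E):\ 2^{kp}\operatorname{cap}E\le s^p\}.$$
By Sobolev's inequality, sets of capacity zero are null, so $g_k(0)=0$. The function $D_0$ of the lemma is $\mathcal D$. In this proof, $T$ denotes the supremum over all indices and $T_n$ the supremum over $|k|>n$.

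*Upper bound.* We use Maz'ya's truncation argument. For $u\in W$ let
$$E_k=\{2^k<|u|\le2^{k+1}\},\qquad v_k=\min\{(|u|-2^{k-1})_+,\,2^{k-1}\}.$$
Then $2^{1-k}v_k=1$ on $E_k$ and $\sum_kv_k=|u|$. The gradients $\nabla v_k$ are carried by disjoint sets. So
$$\sum_k2^{kp}\operatorname{cap}E_k\le2^p\sum_k\|v_k\|^p\le2^p\|u\|^p.$$
For $\|u\|\le1/2$ it follows that
$$\rho(u)\le2^{q_2}T,\qquad\sum_{|k|>n}\int_{E_k}\Phi(|u|)\,d\mu\le2^{q_2}T_n. \tag{13}$$

*Lower bound.* Take any finite family of sets $E_k$ with $\sum2^{kp}\operatorname{cap}E_k\le1$, and put $\psi=\max_k2^k1_{E_k}$. By (4), there is $u\in W$ with $u\ge\psi$ and $\|u\|^p\le2$. By (3) and summation of a geometric series,
$$\sum_k\Phi(2^k)\mu(E_k)\le(1-2^{-q_1})^{-1}\rho(\psi). \tag{14}$$
Thus $\sup_{\|u\|\le1}\rho(u)\approx T$, and Lemma 2 gives the criterion for continuity.

*Sufficiency for compactness.* By Lemma 2, $T<\infty$ and $T_n\to0$. Let $u_i\rightharpoonup0$. After scaling and passing to a subsequence, $\|u_i\|\le1/2$ and $u_i\to0$ a.e.

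Fix $n$. The sets $H_i=\{|u_i|>2^{-n}\}$ have capacity at most $2^{np}$. By (2), $\mu(H_i\cap Z_l)$ is small for large $l$, uniformly in $i$. For fixed $l$ we have $\mu(H_i\setminus Z_l)\to0$, because $\mu(Z_l^c)<\infty$. Hence $\mu(H_i)\to0$. By (13),
$$\rho(u_i)\le2^{q_2}T_n+\Phi(2^{n+1})\mu(H_i).$$
Letting $i\to\infty$ and then $n\to\infty$ proves compactness.

*Necessity for compactness.* Assume the embedding is compact. Suppose that $0\le\psi_n\le u_n$, that $(u_n)$ is bounded in $W$, and that $\psi_n\to0$ pointwise. We claim $\rho(\psi_n)\to0$. Every subsequence has a further subsequence along which $u_n\to u$ in $Y$. The claim then follows from
$$\psi_n\le|u_n-u|+\min\{\psi_n,|u|\}$$
and dominated convergence.

Applying the claim to $\psi_n=1_{E_n\cap Z_n}$, with $\operatorname{cap}E_n\le c$, gives (2).

Next let $\psi_n$ be the function in (14) for a family with indices $|k|>n$ whose left-hand side is at least $T_n/2$. This function takes no values in $[2^{-n},2^n]$. Its majorants $u_n$ are bounded in $W$, so along a subsequence they converge a.e. to a finite limit. Along that subsequence, $\psi_n\to0$ a.e. The claim and (14) give $T_n\to0$ along it, and hence $T_n\to0$ by monotonicity. Lemma 2 completes the proof. ∎

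## 7. The optimal power-type theorem

Fix an end $e\in\{0,\infty\}$, and fix $\alpha\in\mathbb R$ and $\beta\in[0,1]$. Let $\gamma\ge p$ if $e=0$, and $\gamma\le p$ if $e=\infty$. Let $\mathcal P$ be the class of pairs $(V,K)$ such that, for some $c,C>0$ and almost every $r$ near $e$,
$$V<\infty,\qquad K\le Cr^\alpha V^\beta,\qquad V+r^{-p}\ge cr^{-\gamma}.$$
For $\gamma=p$ the last condition is void. Define
$$\eta(q)=\alpha+\gamma(1-\beta)-\frac{q-p}{p}\cdot\begin{cases}N-\gamma,&q<p,\\ N-1-\gamma/p',&q\ge p.\end{cases}$$

The two affine expressions vanish at the exponents $q_*$ and $q_{**}$ of [3], when these are defined. They differ by $(1-\gamma/p)(1-q/p)$, so $\eta$ is their minimum if $e=0$ and their maximum if $e=\infty$. Hence the range of exponents in [3, Theorems 2.2, 2.3, 2.5, 2.7] is given by the two conditions $q>\max\{1,p\beta\}$ and $r^{\eta(q)}\to0$ as $r\to e$.

**Theorem E.** *Let $q>0$. Then $\lim_{R\to e}\mathcal S_e(q,R)=0$ for every pair in $\mathcal P$ if and only if*
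$$q\ge p\beta\qquad\text{and}\qquad r^{\eta(q)}\to0\ \text{ as }r\to e .$$

Thus the endpoint $q=p\beta$ can be added, the restriction $q>1$ can be dropped, and no further enlargement is possible.

*Proof.* *Sufficiency.* Let $\|u\|=1$ and $U=V+r^{-p}$. Near $e$ we have $d\le Cr^{\gamma/p}$. This is trivial for $\gamma=p$. Otherwise $V\ge c'r^{-\gamma}$ near $e$, and it follows from (5). By (7) and (8),
$$|u(r)|\le Cr^{-(N-1-\gamma/p')/p}.$$
For $q\ge p$ we obtain
$$K|u|^q\le Cr^\alpha U^{\beta-1}|u|^{q-p}\cdot U|u|^p\le Cr^{\eta(q)}\,U|u|^p,$$
and (7) gives the conclusion.

For $p\beta\le q<p$ we have
$$K|u|^q\le Cr^{\alpha+\gamma(q/p-\beta)}(U|u|^p)^{q/p}.$$
By Hölder's inequality and (7),
$$\mathcal S_e(q,R)\le C\Big(\int r^{\eta(q)p/(p-q)-1}\,dr\Big)^{1-q/p},$$
where the integral runs between $R$ and $e$. The right-hand side equals $C'R^{\eta(q)}$, which tends to zero.

*Necessity.* Take $V=r^{-\gamma}$ and $K=r^{\alpha-\beta\gamma}$. Near $e$,
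$$d\approx r^{\gamma/p},\qquad m_j\approx r_j^{\alpha-\beta\gamma+N-1+\gamma/p},\qquad w_j\approx r_j^{-(N-1-\gamma/p')/p}.$$
If $q\ge p$, testing with $\tau_j$ shows that $m_jw_j^q\approx r_j^{\eta(q)}$ tends to zero as $r_j\to e$.

If $q<p$, then
$$(m_jw_j^q)^{p/(p-q)}\approx\int_{I_j}r^{\eta(q)p/(p-q)-1}\,dr .$$
Apply Theorem A(II) to $K$ cut off outside a neighbourhood of $e$. It shows that the last integrand is integrable near $e$. So $r^{\eta(q)}\to0$ in this case too.

Finally, $\mathcal P$ contains these examples with $\gamma$ replaced by any larger number if $e=0$, and by any smaller number if $e=\infty$. If $q<p\beta$, the coefficient of $\gamma$ in $\eta(q)$ is $q/p-\beta<0$. The necessary condition just proved then fails as $\gamma\to+\infty$ or $\gamma\to-\infty$, respectively. ∎

## 8. The equation

Let $V,K\in L^1_{\rm loc}(0,\infty)$ with $K>0$, and let $q_1>1$. Let $f\in C(\mathbb R)$ vanish on $(-\infty,0]$ and satisfy $tf(t)\approx\Phi(t)$ for $t>0$. Put $F(t)=\int_0^tf$. Consider
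$$-\Delta_pu+V(|x|)|u|^{p-2}u=K(|x|)f(u)\quad\text{in }\mathbb R^N. \tag{15}$$
A *radial weak solution* is a function $u\in W_r$ such that, for every $h\in W$ (radial or not), $f(u)h\in L^1(\mu)$ and the weak form of (15) holds.

**Theorem F.**

(i) *Let $q_2<p$. Then (15) has a nonzero nonnegative radial weak solution if and only if (1) holds.*

(ii) *Let $q_1>p$, and suppose $\theta F(t)\le tf(t)$ for all $t$ and some $\theta>p$. If $m_j\Phi(w_j)\to0$, then (15) has a nonzero nonnegative radial weak solution.*

For $V=0$ and a single power, Cao and Verbitsky [5] proved a result of type (i) for general measures. The existence arguments below are the standard ones, as in [3]. They now also apply to potentials such as those of Example 1.

*Proof.* *Existence.* In both cases $W_r\to Y$ is compact by Theorem A. Since $|f(t)|\le C\min\{|t|^{q_1-1},|t|^{q_2-1}\}$, the functional $\int F(u)\,d\mu$ is $C^1$ on $Y$, with derivative $h\mapsto\int f(u)h\,d\mu$ [2, Proposition 3.8]. So
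$$\mathcal I(u)=\frac1p\|u\|^p-\int F(u)\,d\mu$$
is $C^1$ on $W_r$, and its second term is weakly sequentially continuous. By (3), $F\approx\Phi$ on $(0,\infty)$ and
$$\int F(u)\,d\mu\le C\big(\|u\|^{q_1}+\|u\|^{q_2}\big).$$

In case (i), $\mathcal I$ is coercive and $\mathcal I(t\tau_1)<0$ for small $t>0$. So $\mathcal I$ has a nonzero minimizer.

In case (ii), $\mathcal I$ has a positive lower bound on a small sphere, and $\mathcal I(t\tau_1)\to-\infty$ as $t\to\infty$. Palais–Smale sequences are bounded because $\theta>p$. If such a sequence converges weakly to $u$, compactness gives $\int f(u_n)(u_n-u)\,d\mu\to0$. Convexity of $\|\cdot\|^p$ then gives $\limsup\|u_n\|\le\|u\|$, and uniform convexity gives $u_n\to u$. The mountain pass theorem provides a nonzero critical point.

In either case, testing with the negative part shows that the critical point $u$ is nonnegative.

For $h\in W$ let $\bar h$ be its spherical mean. By Jensen's inequality, $\bar h\in W_r$ and $\|\bar h\|\le\|h\|$. Since $u$ is radial,
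$$\int f(u)|h|\,d\mu=\int f(u)\overline{|h|}\,d\mu<\infty .$$
By Fubini's theorem, each term of the weak formulation is unchanged when $h$ is replaced by $\bar h$. So $u$ is a weak solution.

*Necessity in (i).* Let $u\ge0$ be a nonzero solution. Testing with $u$ gives $\rho(u)<\infty$.

We use Picone's test function, as in [1]. Let $v\ge0$ be radial and Lipschitz, with compact support in $(0,\infty)$. Test with $v^p(u+\varepsilon)^{1-p}$ and put $z=\log(u+\varepsilon)$. Then
$$0\le\int\frac{f(u)v^p}{(u+\varepsilon)^{p-1}}\,d\mu\le\int\Big(pv^{p-1}|\nabla z|^{p-1}|\nabla v|-(p-1)v^p|\nabla z|^p+Vv^p\Big)dx\le\|v\|^p, \tag{16}$$
where the last step is Young's inequality.

The last integral in (16) is nonnegative, so Young's inequality also gives $\int v^p|\nabla z|^pdx\le C\|v\|^p$. Hence the oscillation of $\log(u+\varepsilon)$ on each compact interval of $(0,\infty)$ is bounded independently of $\varepsilon$. It follows that $u>0$ on $(0,\infty)$.

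Letting $\varepsilon\to0$ in (16) now gives
$$\int\Phi(u)u^{-p}v^p\,d\mu\le C\|v\|^p .$$
The function $\Phi$ is increasing and $\Phi(t)/t^p$ is decreasing, so $\Phi(v)\le\Phi(u)(1+v^p/u^p)$. Therefore
$$\rho(v)\le\rho(u)+C\|v\|^p .$$
Applying this to the functions in (11), with $G=K\Phi$, gives $T_0<\infty$. So the embedding is continuous, and (1) follows from Theorem A. ∎

**Remark.** To handle nonradial test functions, [3] introduces quantities $\mathcal R_0,\mathcal R_\infty$. They are defined like $\mathcal S_0,\mathcal S_\infty$, with $|u|^q$ replaced by $|u|^{q-1}|h|$ and with a further supremum over $h\in W$, $\|h\|=1$. Replacing $|h|$ by its spherical mean and applying Hölder's inequality shows that $\mathcal R_0=\mathcal S_0$ and $\mathcal R_\infty=\mathcal S_\infty$ for $q>1$. The conditions $(\mathcal R')$ and $(\mathcal R'')$ of [3] are therefore equivalent to the conditions $(\mathcal S')$ and $(\mathcal S'')$ there.
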